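# A monotone energy for quasilinear wave–Klein–Gordon systems in three space dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the global existence theorem of LeFloch and Ma for quasilinear wave–Klein–Gordon systems. If $\mathcal E_k(s)$ is the hyperboloidal energy with $k$ vector fields, we show that $\mathcal E_3+s^{-1/2}\mathcal E_4$ is non-increasing for small solutions. Apart from classical local theory, the proof uses one energy identity and the embedding $H^2\subset L^\infty$. It also gives bounded energy and the linear decay rate for the Klein–Gordon components.

## 1. The theorem

Let $\eta=\operatorname{diag}(1,-1,-1,-1)$ and $\Box=\eta^{\alpha\beta}\partial_\alpha\partial_\beta$. Greek indices run over $0,\dots,3$, and $a,b$ over $1,2,3$. For $w=(w_1,\dots,w_{n_0})$ and $s_0>1$, consider

$$
\Box w+G^{\alpha\beta}\partial_\alpha\partial_\beta w+c^2w=F,\qquad (w,\partial_tw)|_{t=s_0}=(w^{(0)},w^{(1)}). \tag{1}
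$$

Here $c=\operatorname{diag}(c_i)$, with $c_i=0$ for $i\le j_0$ and $c_i>0$ for $i>j_0$. We write $w=(u,v)$, where $u$ consists of the first $j_0$ (wave) components and $v$ of the remaining (Klein–Gordon) components. The matrices $G^{\alpha\beta}$ and the vector $F$ are

$$
\begin{aligned}
G_i^{j\alpha\beta}&=A_i^{j\alpha\beta\gamma k}\partial_\gamma w_k+B_i^{j\alpha\beta k}w_k,\\
F_i&=P_i^{\alpha\beta jk}\partial_\alpha w_j\partial_\beta w_k+Q_i^{\alpha jk}w_k\partial_\alpha w_j+R_i^{jk}w_jw_k,
\end{aligned}
$$

with constant coefficients. The hypotheses are those of [LM].

- **(H1) Symmetry.** $G_i^{j\alpha\beta}=G_j^{i\alpha\beta}=G_i^{j\beta\alpha}$.
- **(H2) Null condition.** If $i,j,k\le j_0$ and $\eta^{\alpha\beta}\xi_\alpha\xi_\beta=0$, then
$$A_i^{j\alpha\beta\gamma k}\xi_\alpha\xi_\beta\xi_\gamma=B_i^{j\alpha\beta k}\xi_\alpha\xi_\beta=P_i^{\alpha\beta jk}\xi_\alpha\xi_\beta=0.$$
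- **(H3) Undifferentiated wave components.** If $k\le j_0$, then $Q_i^{\alpha jk}=R_i^{jk}=R_i^{kj}=0$ for all $i,j$, and $B_i^{j\alpha\beta k}=0$ for all $i$ and all $j>j_0$.

Put
$$r=|x|,\qquad s=\sqrt{t^2-r^2},\qquad \rho=s/t,\qquad L_a=x^a\partial_t+t\partial_a,\qquad \bar\partial_a=t^{-1}L_a.$$
Let $\mathcal H_s$ be the hyperboloid $t=\sqrt{s^2+r^2}$, with measure $dx$. Let $Z^I$ denote a product of $|I|$ of the fields $\partial_\alpha,L_a$, in any order. These fields commute with $\Box$. Define

$$
e_k^2=\sum_{|I|\le k}\Big(\rho^2|\partial_tZ^Iw|^2+\sum_a|\bar\partial_aZ^Iw|^2+|cZ^Iw|^2\Big),\qquad E_k(s)=\int_{\mathcal H_s}e_k^2\,dx .
$$

In the notation of [LM], $E_k(s)=\sum_i\sum_{|I|\le k}E_{m,c_i}(s,Z^Iw_i)$.

**Theorem.** *Assume (H1)–(H3). There are $\varepsilon_0,C>0$, depending only on $s_0$ and the coefficients, with the following property. Suppose the data are smooth, are supported in $\{r\le s_0-1\}$, and satisfy*
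$$\varepsilon:=\|w^{(0)}\|_{H^5}+\|w^{(1)}\|_{H^4}<\varepsilon_0 .$$
*Then (1) has a unique smooth solution on $[s_0,\infty)\times\mathbb R^3$. For $s\ge s_0$,*
$$E_3(s)\le C\varepsilon^2,\qquad E_4(s)\le C\varepsilon^2s^{C\varepsilon},$$
$$|v|+|\partial v|\le C\varepsilon t^{-3/2},\qquad |\partial u|\le C\varepsilon t^{-1/2}s^{-1}.$$

The main theorem of [LM] assumes smallness in $H^6\times H^5$. It concludes global existence, uniqueness, and boundedness of the wave part of $E_3$. It is therefore contained in the statement above.

### Previous results

The pure Klein–Gordon case is due to Klainerman [K1] and Shatah [Sh], and the pure wave case to Klainerman [K2] and Christodoulou [C]. Georgiev [G] treated coupled systems under a stronger null condition.

Katayama [Ka] required the null condition only for wave–wave terms in the wave equations. He allowed Schwartz data, in a formulation without $\partial_t^2w$ in the nonlinearity. His proof uses weighted $L^\infty$–$L^\infty$ estimates, Klein–Gordon decay estimates, and a transformation of normal form type.

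The hyperboloidal approach to (1) appears in Ma's preprint [Ma] and in the monograph [LM]. Both arguments estimate the second derivatives of $u$ separately. The proof in [LM] also uses a Hardy inequality along the foliation, a commutator calculus for an adapted frame, five bootstrap bounds at three levels, and tables of product estimates. The preprint [Ma] already works with four vector fields and remarks that $H^4$ data suffice, so I claim no priority for lowering the regularity.

Later papers treat other couplings [DW1, MZ], or the scalar Klein–Gordon equation at lower regularity [XZ]. I know of no simpler earlier proof of the full theorem than those in [Ma, LM].

### What is new

The contribution is the proof, which rests on three observations.

1. The only terms containing an undifferentiated $u$ have the form $u\,\Box u$, so the equation makes them cubic. This removes the Hardy inequality and the separate estimates on second derivatives.
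2. We estimate the whole error in the energy identity, multiplier included, and never split the energy into wave and Klein–Gordon parts. Below top order, every cubic term gains a factor $\rho$, from either a mass or the null condition. One pointwise lemma then replaces the tables and the frame calculus.
3. The two resulting inequalities combine into one monotone quantity, which replaces the bootstrap hierarchy.

The proof also bounds the Klein–Gordon part of $E_3$ and gives the decay $t^{-3/2}$. The corresponding estimates in [LM] lose a small power of $s$.

Several ingredients are borrowed, and are reproved below. The hyperboloidal energy and Sobolev inequality come from [K1] and [H, §7.6]. Their use for wave components, and the factor $\rho^2$ in null forms, come from [Ma, LM]. The invariance of null forms under $Z$ is from [K2]. Pairing a growing high energy with a bounded low one is a familiar scheme; see [ST], and [DW2] for a two-dimensional wave–Klein–Gordon model.

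## 2. Preliminaries

Constants implicit in $\lesssim$ and $O(\cdot)$ depend only on $s_0$ and the coefficients.

### Classical local theory

Consider, in coordinates $(\tau,x)$, a system
$$\Gamma^{\alpha\beta}(\tau,x,U)\,\partial_\alpha\partial_\beta w=h(\tau,x,U),\qquad U=(w,\partial w).$$
Assume the coefficients are smooth, the matrices $\Gamma^{\alpha\beta}=\Gamma^{\beta\alpha}$ are symmetric, and $h(\tau,x,0)=0$. Call the system *hyperbolic* where $\Gamma^{00}$ and the block matrix $(-\Gamma^{ab})$ are positive definite. It is then a first-order symmetric hyperbolic system for $U$. We quote three standard facts. For the first two see [Kato], [Maj, Ch. 2] and [T, Ch. 16]; for the third see [So, Ch. I].

- **(L1)** Smooth compactly supported data at which the system is hyperbolic have a unique local smooth solution with compact support in $x$. A solution on a bounded interval $[\tau_0,\tau_1)$ extends smoothly past $\tau_1$ if it is supported in a fixed ball, it is bounded in $C^2$, and the system is uniformly hyperbolic along it. (By finite propagation speed, the coefficients at large $|x|$ play no role.)
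- **(L2)** Fix $t_1>s_0$. For small $\varepsilon$, (1) has a smooth solution for $s_0\le t\le t_1$. Its space-time derivatives of order at most $5$ are $O_{t_1}(\varepsilon)$ in $L^\infty_tL^2_x$.
- **(L3)** Suppose $w$ is $C^2$ and $|\Box w|\le C(|w|+|\partial w|)$ in a truncated backward light cone. If $w$ and $\partial w$ vanish on the base, then $w$ vanishes in the cone.

Since $|G|\lesssim|w|+|\partial w|$, (L3) applies to every smooth solution of (1). Solutions are therefore supported in $\mathcal K=\{r\le t-1\}$. In §§2–4 we consider such a solution, and all pointwise estimates are made in $\mathcal K$. There $s^2=(t-r)(t+r)\ge t$, so

$$
s\le t\le s^2,\qquad t^{-1/2}\le\rho\le1. \tag{2}
$$

### The Sobolev inequality

**Lemma 1.** *On $\mathcal H_s$ we have $t^{3/2}e_k\lesssim E_{k+2}(s)^{1/2}$ for $k\le2$.*

*Proof.* Parametrize $\mathcal H_s$ by $x$. The coordinate derivatives are the $\bar\partial_a$, and
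$$t\bar\partial_a=L_a,\qquad t^2\bar\partial_a\bar\partial_b=L_aL_b-(x^a/t)L_b.$$
Fix $(t_*,x_*)\in\mathcal H_s$. Since $t$ is $1$-Lipschitz in $x$, it is comparable to $t_*$ on the ball $|x-x_*|\le t_*/2$. Rescaling $H^2\subset L^\infty$ to this ball gives, for $\mu\in\{0,1\}$,
$$t_*^{3/2-\mu}|f(t_*,x_*)|\lesssim\sum_{|J|\le2}\|t^{-\mu}L^Jf\|_{L^2(\mathcal H_s)} .$$
For $|I|\le k$, apply this with $\mu=0$ to $f=cZ^Iw$, and with $\mu=1$ to $f=L_aZ^Iw$ and $f=s\,\partial_tZ^Iw$. In each case $t^{-\mu}|L^Jf|\lesssim e_{k+2}$. For the last choice of $f$, this follows from $L_as=0$, the bound $\rho|\partial Z^Kw|\lesssim e_{|K|}$, and
$$[L_a,\partial_t]=-\partial_a,\qquad [L_a,\partial_b]=-\delta_{ab}\partial_t. \tag{3}$$
∎

### The structure of $G$

By (H1) and (H3), the coefficient $B_i^{j\alpha\beta k}$ with $k\le j_0$ vanishes unless $i,j\le j_0$. In that case it is a symmetric form $B^{\alpha\beta}$ which vanishes at $\xi=(1,\pm\omega)$ for all unit vectors $\omega$. Comparing the two signs gives $B^{0a}=0$, and then $B^{ab}=-B^{00}\delta^{ab}$. Thus $B^{\alpha\beta}=B^{00}\eta^{\alpha\beta}$, and

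$$
g^{\alpha\beta}:=\eta^{\alpha\beta}\mathbf 1+G^{\alpha\beta}=(\mathbf 1+M)\,\eta^{\alpha\beta}+H^{\alpha\beta}. \tag{4}
$$

The matrix $M$ is linear in $u$ and has entries only in the wave–wave block. The matrices $H^{\alpha\beta}$ are linear in $(\partial w,v)$.

## 3. The energy identity

Fix $|I|\le4$ and let $\phi=Z^Iw$. By (1) and (4),
$$
g^{\alpha\beta}\partial_\alpha\partial_\beta\phi+c^2\phi=Z^IF-[Z^I,H^{\alpha\beta}\partial_\alpha\partial_\beta]w-Y_I,
$$
where $Y_I:=Z^I(M\Box w)-MZ^I\Box w$. Define the current
$$X_I^\alpha=2\,\partial_t\phi\cdot g^{\alpha\beta}\partial_\beta\phi-\delta_0^\alpha\big(\partial_\beta\phi\cdot g^{\beta\gamma}\partial_\gamma\phi-|c\phi|^2\big).$$
By (H1), its divergence is
$$\mathcal R_I:=\partial_\alpha X_I^\alpha=T_I-2\,\partial_t\phi\cdot Y_I,$$
where

$$
\begin{aligned}
T_I={}&2\,\partial_t\phi\cdot\big(Z^IF-[Z^I,H^{\alpha\beta}\partial_\alpha\partial_\beta]w\big)\\
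&+2\,\partial_t\phi\cdot(\partial_\alpha G^{\alpha\beta})\partial_\beta\phi-\partial_\alpha\phi\cdot(\partial_tG^{\alpha\beta})\partial_\beta\phi .
\end{aligned}\tag{5}
$$

Let $\nu=(1,-x/t)$ be the conormal to $\mathcal H_s$. It satisfies $\eta^{\alpha\beta}\nu_\alpha\nu_\beta=\rho^2$. Substituting $\partial_a=\nu_a\partial_t+\bar\partial_a$ in the flux, the mixed terms cancel by (H1):

$$
\nu_\alpha X_I^\alpha=\partial_t\phi\cdot(g^{\alpha\beta}\nu_\alpha\nu_\beta)\partial_t\phi-\bar\partial_a\phi\cdot g^{ab}\bar\partial_b\phi+|c\phi|^2 . \tag{6}
$$

Set $\mathcal E_k(s)=\sum_{|I|\le k}\int_{\mathcal H_s}\nu_\alpha X_I^\alpha\,dx$. Since $dt\,dx=\rho\,ds\,dx$, the divergence theorem gives

$$
\mathcal E_k'(s)=\sum_{|I|\le k}\int_{\mathcal H_s}\rho\,\mathcal R_I\,dx . \tag{7}
$$

Until the end of §4 we work on a single hyperboloid and assume

$$
E_3(s)\le\delta^2, \tag{8}
$$

where $\delta\le1$ is a small constant. Implicit constants do not depend on $\delta$.

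Lemma 1 gives $e_1\lesssim\delta t^{-3/2}$. Integrating $|\bar\partial u|\lesssim\delta(s^2+r^2)^{-3/4}$ along a ray in $x$ from infinity gives $|u|\lesssim\delta$. Hence $|M|\lesssim\delta$. By (2) we also have $|H|\lesssim\rho^{-1}e_0\lesssim\delta\rho^2$. So (4) yields

$$
\rho^{-2}g^{\alpha\beta}\nu_\alpha\nu_\beta=\mathbf 1+O(\delta),\qquad -g^{ab}=\delta^{ab}\mathbf 1+O(\delta). \tag{9}
$$

For small $\delta$, (6) now gives

$$
\tfrac12E_k\le\mathcal E_k\le2E_k\qquad(k=3,4). \tag{10}
$$

## 4. The monotone quantity

All errors will be bounded by the single density
$$D=e_1e_4^2+e_2e_3e_4 .$$
Apply Lemma 1 to $e_1$ in the first term and to $e_2$ in the second. With Cauchy–Schwarz this gives

$$
\int_{\mathcal H_s}t^{3/2}D\,dx\lesssim E_3^{1/2}E_4 . \tag{11}
$$

**Lemma 2.** *Under (8),*
$$|\mathcal R_I|\lesssim\rho^{-3}D\quad\text{for }|I|\le4,\qquad\qquad|\mathcal R_I|\lesssim\rho^{-2}D\quad\text{for }|I|\le3 .$$

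*Proof.* Call a component of $\partial_\alpha Z^Jw$ or of $Z^Jv$, with $|J|\le k$, a *factor of order $k$*. The definition of $e_k$ gives two bounds.

- **(a)** Every factor of order $k$ is $O(\rho^{-1}e_k)$.
- **(b)** Every factor of order $k$ built from $v$ is $O(e_{k+1})$. Indeed, $\partial_\alpha$ is one of the fields $Z$, and the masses of $v$ are positive.

**Step 1: counting derivatives.** By (3), applying $Z$ to a factor of order $k$ gives a linear combination of factors of order $k+1$ of the same component.

By (H3), $F$ consists of products of two factors of order $0$. The term $H^{\alpha\beta}\partial_\alpha\partial_\beta w$ consists of products of factors of orders $0$ and $1$. Applying $Z^I$ to these gives products of two factors whose orders sum to at most $|I|+1$. The only term that needs a factor of order $|I|+1$ is $H^{\alpha\beta}\partial_\alpha\partial_\beta Z^Iw$, and the commutator removes it. Finally, $\partial G$ consists of factors of order $1$.

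Thus $T_I$ is a constant-coefficient linear combination of products of three factors. Up to permutation, their orders are

$$
\begin{array}{ll}
(1,4,4)\ \text{ or }\ (2,3,4)&\text{if }|I|\le4,\\[2pt]
(1,3,3)\ \text{ or }\ (2,2,3)&\text{if }|I|\le3.
\end{array}\tag{12}
$$

By (a), $|T_I|\lesssim\rho^{-3}D$. Steps 2 and 3 gain a factor $\rho$ when $|I|\le3$.

**Step 2: terms containing $v$.** Use (b) on one factor built from $v$, and (a) on the other two. This saves one $\rho^{-1}$ and raises one index by one. The second line of (12) becomes $(1,3,4)$, $(2,3,3)$ or $(2,2,4)$. Each corresponding product of the $e_k$ is at most $D$. These terms are therefore $O(\rho^{-2}D)$.

**Step 3: terms containing only $u$.** The *symbol* of a constant-coefficient multilinear expression is the polynomial obtained by replacing every $\partial_\alpha$ with $\xi_\alpha$ and every argument with $1$. Call the expression *null* if its symbol vanishes on the cone $\eta^{\alpha\beta}\xi_\alpha\xi_\beta=0$.

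Suppose $N(\psi,\chi)$ is $n^{\alpha\beta}\partial_\alpha\psi\,\partial_\beta\chi$ or $n^{\alpha\beta\gamma}\partial_\gamma\psi\,\partial_\alpha\partial_\beta\chi$, and is null with symbol $n(\xi)$. By (3),
$$ZN(\psi,\chi)=N(Z\psi,\chi)+N(\psi,Z\chi)+N'(\psi,\chi),$$
where $N'$ has the same form as $N$. If $Z=\partial_\alpha$, then $N'=0$. If $Z=L_a$, the symbol of $N'$ is $-(\xi_a\partial_{\xi_0}+\xi_0\partial_{\xi_a})n$. This vector field is tangent to the cone, so $N'$ is null.

By (H2), the pure wave terms in the first line of (5) thus form a sum of expressions $\partial_t\phi_i\,N(Z^Ju_j,Z^Ku_k)$ with $N$ null. Those in the second line are, for $i,j,k\le j_0$,
$$
\begin{aligned}
&2\,\partial_t\phi_i\,\big(A_i^{j\alpha\beta\gamma k}\partial_\alpha\partial_\gamma u_k+B_i^{j\alpha\beta k}\partial_\alpha u_k\big)\,\partial_\beta\phi_j\\
&\qquad-\big(A_i^{j\alpha\beta\gamma k}\partial_t\partial_\gamma u_k+B_i^{j\alpha\beta k}\partial_tu_k\big)\,\partial_\alpha\phi_i\,\partial_\beta\phi_j .
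\end{aligned}
$$
Each of these four expressions is null by (H2). So the pure wave part of $T_I$ is a sum of null trilinear expressions with orders as in (12). In each expression, each argument is differentiated a fixed number of times, once or twice.

Take one such expression, with symbol $p$. Since $\partial_a=\nu_a\partial_t+\bar\partial_a$, a factor of order $k$ of the form $\partial_\alpha\psi$ or $\partial_\alpha\partial_\beta\psi$ satisfies, respectively,
$$
\begin{aligned}
\partial_\alpha\psi&=\nu_\alpha\partial_t\psi+O(e_k),\\
\partial_\alpha\partial_\beta\psi&=\nu_\alpha\partial_\beta\partial_t\psi+O(e_k)=\nu_\alpha\nu_\beta\partial_t^2\psi+O(e_k).
\end{aligned}
$$
Substitute this for all three factors. By (a), any product containing a remainder is $O(\rho^{-2}D)$. The leading terms add up to $p(\nu)\,O(\rho^{-3}D)$.

Write $x=r\omega$ with $|\omega|=1$. Then $p(1,-\omega)=0$, and $|\nu-(1,-\omega)|=1-r/t\le\rho^2$. Hence $|p(\nu)|\lesssim\rho^2$. This proves $|T_I|\lesssim\rho^{-2}D$ for $|I|\le3$.

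**Step 4: the term $Y_I$.** Let $q_k=\sum_{l+m\le k}e_le_m$. We prove by induction on $|I|\le4$ that

$$
|Y_I|\lesssim\rho^{-1}q_{|I|}. \tag{13}
$$

If $|I|=0$, then $Y_I=0$. For $|J|<|I|$, the equation gives
$$(\mathbf 1+M)Z^J\Box w+c^2Z^Jw=Z^J\big(F-H^{\alpha\beta}\partial_\alpha\partial_\beta w\big)-Y_J .$$
Take the wave rows, in which $c_i=0$. By Step 1, (a), the bound $|M|\lesssim\delta$ and the induction hypothesis,
$$|Z^J\Box u|\lesssim\rho^{-2}q_{|J|+1}.$$

Next, $|Z^Ku|\lesssim t\,e_{|K|-1}$ for $|K|\ge1$. This holds because the leftmost field in $Z^K$ is $t\bar\partial_a$ or $\partial_\alpha$, and $\rho^{-1}\le t$. Since $M$ acts only on wave components, Leibniz's rule gives
$$|Y_I|\lesssim\sum_{\substack{|K|+|J|=|I|\\ |K|\ge1}}|Z^Ku|\,|Z^J\Box u|\lesssim t\rho^{-2}\sum_{k+l+m\le|I|}e_ke_le_m .$$
In each product the smallest index is at most $1$. Moreover $te_1\lesssim t^{-1/2}\le\rho$ by (8), Lemma 1 and (2). This proves (13).

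Hence $|\partial_t\phi\cdot Y_I|\lesssim\rho^{-2}e_4q_4\lesssim\rho^{-2}D$ for all $|I|\le4$, which completes the proof. ∎

**Proposition 3.** *Let $\Phi=\mathcal E_3+s^{-1/2}\mathcal E_4$. If $\delta$ is small enough, then $\Phi'(s)\le0$ at every $s$ where (8) holds.*

*Proof.* By (2),
$$\rho^{-2}t^{-3/2}=t^{1/2}s^{-2}\le s^{-1},\qquad \rho^{-1}t^{-3/2}=t^{-1/2}s^{-1}\le s^{-3/2}.$$
So (7), Lemma 2 and (11) give

$$
\mathcal E_4'\le Cs^{-1}E_3^{1/2}E_4,\qquad \mathcal E_3'\le Cs^{-3/2}E_3^{1/2}E_4 . \tag{14}
$$

Using (10),
$$\Phi'=\mathcal E_3'+s^{-1/2}\mathcal E_4'-\tfrac12s^{-3/2}\mathcal E_4\le\big(2C\delta-\tfrac14\big)s^{-3/2}E_4 .$$
This is non-positive for $\delta\le1/(8C)$. ∎

## 5. Proof of the theorem

Fix $\delta$ as above, and let $\Omega_S=\{t\ge s_0,\ t^2-r^2<S^2\}$.

**Reaching the first hyperboloid.** Apply (L2) with $t_1=(s_0+1)^2$, and extend the solution by zero outside $\mathcal K$. By (2), this gives a smooth solution on $\Omega_{s_0+1}$.

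For $|I|\le4$, integrate $\partial_\alpha X_I^\alpha=\mathcal R_I$ between $\{t=s_0\}$ and $\mathcal H_{s_0}$. The flux through $\{t=s_0\}$ is $O(\varepsilon^2)$. The support of $w$ in this region lies in a fixed bounded set. By (12) and the definition of $Y_I$, each term of $\mathcal R_I$ is there a bounded coefficient times three derivatives of $w$ of order at most $5$. One of them has order at most $3$, and so is $O(\varepsilon)$ in $L^\infty$.

Therefore $\iint|\mathcal R_I|\lesssim\varepsilon^3$ and $\Phi(s_0)\lesssim\varepsilon^2$. On $\mathcal H_{s_0}\cap\mathcal K$ we have $|G|\lesssim\varepsilon$ and $\rho\ge1/s_0$. For small $\varepsilon$, (6) then gives $E_4(s_0)\lesssim\varepsilon^2$ as well.

**The uniform bound.** In the coordinates $(s,x)$, equation (1) has the form considered in §2. Since $\partial_\alpha s=\rho^{-1}\nu_\alpha$,
$$\Gamma^{00}=\rho^{-2}g^{\alpha\beta}\nu_\alpha\nu_\beta,\qquad\Gamma^{ab}=g^{ab}.$$
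By (9), the system is uniformly hyperbolic as long as (8) holds. Use (L1) to continue the solution to a maximal region $\Omega_S$. This region contains the backward light cones of its points, truncated at $t=s_0$. By (L3), the solution remains supported in $\mathcal K$.

On any interval $[s_0,s]$ where (8) holds, (10) and Proposition 3 give
$$E_3(s)\le2\Phi(s)\le2\Phi(s_0)\le C\varepsilon^2 .$$
Choose $\varepsilon_0$ so that $C\varepsilon_0^2\le\delta^2/2$. By continuity, (8) and this bound hold on all of $[s_0,S)$.

**Global existence and uniqueness.** Suppose $S<\infty$. By (2), the support of $w$ in $\Omega_S$ is bounded. For $s_0\le s<S$ we have $|w|\lesssim\delta$ and
$$|\partial w|+|\partial^2w|\lesssim\rho^{-1}e_1\lesssim\delta.$$
So $w$ is bounded in $C^2$, also in the coordinates $(s,x)$. By (9) and (L1) it extends past $S$, a contradiction. Thus $S=\infty$, and $w$ is smooth on $\{t\ge s_0\}$.

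Any other smooth solution is also supported in $\mathcal K$. Since $G$ is small along $w$, the local uniqueness in (L1) applies in the coordinates $(t,x)$ at every time. The two solutions therefore coincide.

**The remaining estimates.** By (10) and (14), $\mathcal E_4'\le C\varepsilon s^{-1}\mathcal E_4$. Hence $E_4\lesssim\varepsilon^2s^{C\varepsilon}$. Lemma 1 gives $e_1\lesssim\varepsilon t^{-3/2}$. The decay estimates follow from $|v|+|\partial v|\lesssim e_1$ and $|\partial u|\lesssim\rho^{-1}e_0$. ∎
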